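\documentclass[11pt]{article}
\usepackage[a4paper, total={5.8in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\mean}{mean}

\title{An elementary compactness proof for Fueter sections\\ of the charge 2 monopole bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

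\begin{document}
\maketitle

\begin{abstract}
Esfahani and Li proved that a divergent sequence of Fueter sections of the Atiyah-Hitchin bundle over a closed 3-manifold has a subsequence which, after projection and rescaling, converges in $W^{1,2}$ to a non-zero $\Z_2$-harmonic 1-form. We give a short proof of their theorem. Two integrations by parts show that the projections are almost harmonic, and a Wirtinger inequality on great circles shows that their limit is H\"older continuous. No result from the theory of multi-valued functions is used, and no information about the zero set of the limit is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Fueter equation is a first order elliptic system, modelled on the Dirac equation, whose unknown takes values in a bundle of hyperk\"ahler manifolds. We consider it over a closed oriented Riemannian 3-manifold $(M,g)$.

\begin{definition}
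Let $\mathfrak X\to M$ be a bundle of hyperk\"ahler manifolds with a connection $\nabla$. Assume that the unit vectors at each point of $M$ are identified isometrically with the complex structures of the fiber, so that an oriented orthonormal frame $(e_1,e_2,e_3)$ gives a triple $(I_1,I_2,I_3)$ with $I_1I_2=I_3$. A \emph{Fueter section} is a smooth section $u$ with
\[
I_1\nabla_{e_1}u+I_2\nabla_{e_2}u+I_3\nabla_{e_3}u=0.
\]
\end{definition}

Several proposed invariants depend on counting such sections.
\begin{itemize}
\item In the program of Donaldson and Segal \cite{DonSeg}, Fueter sections of bundles of monopole moduli spaces should supply the weights in a count of special Lagrangians.
\item Taubes \cite{Tau99} and Hohloch-Noetzel-Salamon \cite{HNS} suggested invariants and Floer groups of 3-manifolds built from them.
\end{itemize}
Any such count requires a compactness theory. Walpuski \cite{Wal} developed one for compact fibers and bounded energy. Monopole moduli spaces are not compact, and a sequence of sections can escape to infinity with unbounded energy.

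\subsubsection*{The charge 2 monopole bundle}

Let $X$ be the Atiyah-Hitchin manifold, which parametrizes centered $SU(2)$ monopoles of charge 2 on $\R^3$. It carries an $SO(3)$-action and an equivariant map $\pi:X\to\R^3/\Z_2$, both recalled in Section \ref{sec:AH}. Writing $P$ for the oriented frame bundle of $M$, we set $\mathfrak X_{AH}=P\times_{SO(3)}X$, with the Levi-Civita connection. A section $u$ of $\mathfrak X_{AH}$ determines a $\Z_2$-valued 1-form $\pi(u)$, that is, a section of $T^*M/\Z_2$. We put $\norm{u}_{L^\infty}=\max_M|\pi(u)|$. Bounded sequences of Fueter sections were treated by Esfahani \cite{Esf}. Unbounded ones lead to the following objects.

\begin{definition}\label{def:harmonic}
A \emph{$\Z_2$-harmonic 1-form} is a H\"older continuous section $\V$ of $T^*M/\Z_2$ with two properties. Away from $Z=\V^{-1}(0)$ it lifts locally to smooth, closed and coclosed 1-forms, and $\int_{M\setminus Z}|\nabla\V|^2$ is finite.
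\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{EL}.

\begin{theorem}[Esfahani-Li]\label{thm:main}
Let $u_k$ be Fueter sections of $\mathfrak X_{AH}$ with $\norm{u_k}_{L^\infty}\to\infty$, and let $v_k=\pi(u_k)/\norm{u_k}_{L^\infty}$. There is a non-zero $\Z_2$-harmonic 1-form $\V$ such that, along a subsequence, $v_k\to\V$ in $W^{1,2}$. Explicitly, with $\nabla\V$ set to zero on $Z$,
\begin{equation}\label{eq:convergence}
\int_M\min_{\pm}\Big(|v_k\mp\V|^2+|\nabla v_k\mp\nabla\V|^2\Big)\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
In a chart, \eqref{eq:convergence} gives $L^2$-convergence of the two-valued functions and of the norms of their derivatives. This is strong convergence in Almgren's Sobolev space \cite{DLS}, the topology used in \cite{EL}. Examples in \cite{EL} show that the convergence need not be uniform.
\end{remark}

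\subsubsection*{Relation to earlier work}

We keep the outline of \cite{EL}: bound the supremum of $\pi(u)$ by its $L^2$-norm, show that $\pi(u)$ is almost harmonic, prove energy decay on small balls, and exclude loss of energy by the Weitzenb\"ock formula. The first step is essentially theirs. The other three become simpler.
\begin{itemize}
\item In \cite{EL}, almost harmonicity comes from the coarea formula and an ODE comparison on sublevel sets, together with an exact computation of the curvature term in $\Delta|\pi(u)|^2$. Here it comes from applying Stokes' theorem to two explicit triples of 1-forms on $X$.

\item In \cite{EL}, energy decay rests on the competitor construction of De Lellis and Spadaro \cite[Prop.~3.10]{DLS}, which is the main step in the H\"older regularity of Dirichlet minimizing multi-valued functions. Here it follows from an explicit inequality, Lemma \ref{lem:circles}, proved by Fourier series.

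\item In \cite{EL}, the limit is identified through Lipschitz approximations, and strong convergence uses Zhang's bound \cite{Zha} on the Minkowski content of $Z$. Here we take weak limits of the ordinary tensors $v_k\otimes v_k$, and neither tool is needed.
\end{itemize}

The closest later work we know is by Li, Parise and Zhang \cite{LPZ}. They show that two-valued $W^{1,2}$ solutions of a Dirac equation minimize an energy, and they deduce H\"older continuity and strong convergence of blow-ups. This gives another approach to the last two steps. It still relies on Lipschitz approximation and on \cite[Prop.~3.10]{DLS}, as well as on Stokes' theorem for multi-valued graphs.

Several of our ingredients are standard. The energy identity appears in \cite{HNS,Wal}, and linearly growing primitives of the K\"ahler forms are used in \cite{EL}. Wirtinger's inequality is a classical route to H\"older estimates in two dimensions, see \cite{PS} and, for multi-valued functions, \cite{DLS}. Squaring to remove a sign is a common device, as is cutting off where $|\V|$ is small, see \cite{HWZ}. We have not found the weighted estimate of Lemma \ref{lem:weighted} or the inequality of Lemma \ref{lem:circles} in the literature.

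\subsubsection*{Plan of the paper}

\textbf{Section \ref{sec:AH}} states the asymptotics of the Atiyah-Hitchin metric and derives the identities satisfied by Fueter sections. \textbf{Section \ref{sec:estimates}} contains the three a priori estimates, and \textbf{Section \ref{sec:convergence}} deduces Theorem \ref{thm:main} from them. \textbf{Section \ref{sec:questions}} raises two questions. Apart from the asymptotics (Proposition \ref{prop:GH}), we quote only textbook facts.

Throughout, $C$ denotes a constant depending only on $(M,g)$, $X$ and $\pi$. When the indices $i,j,k$ occur together, they are a cyclic permutation of $1,2,3$.

\section{The Atiyah-Hitchin manifold}\label{sec:AH}

\subsection{The metric near infinity}

The group $SO(3)$ acts isometrically on $X$ and rotates the K\"ahler forms $\omega_a=g_X(I_a\cdot,\cdot)$ as the components of a vector. One orbit, the core, is an $\mathbb{RP}^2$. Its complement is $(0,\infty)\times SO(3)/\Gamma$, where $\Gamma$ is the group of diagonal matrices. For $G\in SO(3)$, let $n$ be the third column of $G$ and $\sigma_3$ the third component of $G^{-1}dG\in\mathfrak{so}(3)=\R^3$. Each element of $\Gamma$ multiplies $n$ and $\sigma_3$ by the same sign. Both therefore descend to the complement of the core, with coefficients in one flat Euclidean line bundle.

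\begin{proposition}[\cite{AH,GM}; see {\cite[\S1.4 and Prop.~2.10]{SS}}]\label{prop:GH}
There is a smooth, proper, invariant function $r\geq0$ on $X$, vanishing near the core, with the following property. Put $x=rn$, $\vartheta=2\sigma_3$ and $V=1-2/r$. For large $r$,
\[
g_X=V|dx|^2+V^{-1}\vartheta^2,\qquad
\omega_i=\vartheta\wedge dx_i+V\,dx_j\wedge dx_k,
\]
up to errors which decay exponentially in $r$ together with their derivatives.
\end{proposition}

The projection is $\pi=\pm x$, as in \cite{EL}. We multiply $\vartheta$ by an invariant cutoff function that vanishes near the core and equals one for large $r$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the imaginary unit quaternions, and set
\[
\rho=1+r,\qquad \Theta=\vartheta+\mathbf e_1dx_1+\mathbf e_2dx_2+\mathbf e_3dx_3 .
\]
For every tangent vector $\xi$, and every vector field $Y$ generated by a unit element of $\mathfrak{so}(3)$, we have on all of $X$
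\begin{gather}
\big||\Theta(\xi)|^2-|\xi|^2\big|\leq C\rho^{-1}|\xi|^2,\qquad
|\Theta(I_a\xi)-\mathbf e_a\Theta(\xi)|\leq C\rho^{-1}|\xi|,\label{eq:frame}\\
|\nabla dx_a|+|d\vartheta|\leq C\rho^{-2},\label{eq:decay}\\
|Y|\leq C\rho,\qquad|\vartheta(Y)|\leq C.\label{eq:killing}
\end{gather}
Only large $r$ needs comment. The bounds \eqref{eq:frame} hold because $V=1+O(r^{-1})$. The form $d\vartheta$ is a constant multiple of the area form of the unit sphere pulled back by $n$, so $d\vartheta$ and $dV$ are $O(r^{-2})$. Thus the orthonormal coframe $V^{-1/2}\vartheta,\ V^{1/2}dx_a$ of the model metric has exterior derivatives $O(r^{-2})$. The same is then true of its connection forms, which gives \eqref{eq:decay}. Finally, \eqref{eq:killing} holds because $Y$ rotates $x$ and $\sigma_3(Y)$ is bounded.

If $Y_j$ generates rotation about the $j$-th axis, then $L_{Y_j}\omega_k=\pm\omega_i$. By Cartan's formula and \eqref{eq:killing}, the 1-forms $\alpha_i=\pm\iota_{Y_j}\omega_k$ satisfy
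\begin{equation}\label{eq:alpha}
d\alpha_i=\omega_i,\qquad|\alpha_i|\leq C\rho .
\end{equation}

\subsection{Fueter sections and the energy formula}

We regard a section of $\mathfrak X_{AH}$ as an equivariant map $u:P\to X$, and write $\rho$ also for $\rho\circ u$. Let $H_1,H_2,H_3$ be the standard horizontal vector fields on $P$, so that $\nabla_iu=du(H_i)$. They preserve the natural measure on $P$, which we normalize to project to the Riemannian measure of $M$. On functions pulled back from $M$ we have $\sum H_i^2=\Delta=-d^*d$.

The bracket $[H_j,H_k]$ is vertical, and is given by the curvature of $M$. By equivariance, $R_{jk}=du([H_j,H_k])$ is at each point the value of a vector field generated by a bounded element of $\mathfrak{so}(3)$. So \eqref{eq:killing} gives
\begin{equation}\label{eq:R}
|R_{jk}|\leq C\rho,\qquad|\vartheta(R_{jk})|\leq C.
\end{equation}
For any 1-form $\beta$ on $X$, evaluate $d(u^*\beta)$ on $(H_j,H_k)$ and integrate over $P$. The two derivative terms integrate to zero, which leaves the Stokes formula
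\begin{equation}\label{eq:stokes}
\int d\beta(\nabla_ju,\nabla_ku)=-\int\beta(R_{jk}).
\end{equation}

The components of $v=\pi(u)$ in a frame are the functions $x_a\circ u$, so $\nabla_iv_a=dx_a(\nabla_iu)$. We also put $\eta_i=\vartheta(\nabla_iu)$. Both $v$ and $\eta$ are defined up to a common sign. We write $\bar\nabla_i$ for the derivative along $H_i$ in $u^*TX$.

\begin{lemma}\label{lem:identities}
A Fueter section satisfies
\begin{gather}
|\nabla u|^2=-2\sum_{cyc}\omega_i(\nabla_ju,\nabla_ku),\label{eq:energy}\\
\Big|\sum_i\bar\nabla_i\nabla_iu\Big|\leq C\rho,\label{eq:tension}\\
|\dv v|+|\curl v+\eta|\leq C\rho^{-1}|\nabla u|,\label{eq:projected}\\
|\nabla u|^2=|\nabla v|^2+|\curl v|^2+O(\rho^{-1}|\nabla u|^2).\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying the Fueter equation by $I_i$ gives $\nabla_iu=I_k\nabla_ju-I_j\nabla_ku$. Pair this with $\nabla_iu$ and sum to obtain \eqref{eq:energy}. Apply $\bar\nabla_i$ instead and sum to obtain
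\[
\sum_i\bar\nabla_i\nabla_iu=\sum_{cyc}I_i(\bar\nabla_j\nabla_ku-\bar\nabla_k\nabla_ju)=\sum_{cyc}I_iR_{jk},
\]
so \eqref{eq:tension} follows from \eqref{eq:R}. Next, quaternion multiplication gives
\[
\sum_i\mathbf e_i\Theta(\nabla_iu)=-\dv v+\sum_i(\curl v+\eta)_i\,\mathbf e_i .
\]
By \eqref{eq:frame} and the Fueter equation, the left side is $O(\rho^{-1}|\nabla u|)$. This is \eqref{eq:projected}. Finally, \eqref{eq:frame} gives $|\nabla u|^2=|\nabla v|^2+|\eta|^2+O(\rho^{-1}|\nabla u|^2)$, and \eqref{eq:projected} lets us replace $|\eta|^2$ by $|\curl v|^2$.
\end{proof}

\subsection{Smooth $\Z_2$-valued 1-forms}\label{sec:smooth}

We call a $\Z_2$-valued 1-form $v$ \emph{smooth} if it is the extension by zero of a compactly supported smooth 1-form on an open set $U\subset M$, with coefficients in a flat Euclidean line bundle over $U$. The projection $\pi(u)$ is smooth in this sense: take $U$ to be the set where $u$ misses the core. Such forms have two useful properties.

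First, every even polynomial in $v$ and its derivatives is an ordinary smooth tensor on $M$, so we may integrate by parts as usual. In particular the Weitzenb\"ock formula gives
\begin{equation}\label{eq:bochner}
\int_M|\nabla v|^2+\Ric(v,v)=\eps(v),\qquad\text{where }\ \eps(v):=\int_M|dv|^2+|d^*v|^2 .
\end{equation}

Second, along a smooth closed curve of period $2\pi$, the form $v$ has a smooth lift of period $4\pi$. If the curve lies in $U$, this holds because the holonomy is $\pm1$. Otherwise, trivialize the line bundle over each arc that lies in $U$, and extend by zero.

\section{A priori estimates}\label{sec:estimates}

In the first two subsections, $u$ is a Fueter section and $v=\pi(u)$. The third concerns arbitrary smooth $\Z_2$-valued 1-forms.

\subsection{$C^0$-estimate}

\begin{proposition}\label{prop:sup}
We have $\norm{u}_{L^\infty}^2\leq C+C\int_M|v|^2$.
\end{proposition}

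\begin{proof}
The function $\frac12r^2=\frac12\sum x_a^2$ on $X$ has gradient $O(\rho)$. By \eqref{eq:decay}, its Hessian is $\sum dx_a^2+O(\rho^{-1})$. The chain rule and \eqref{eq:tension} give
\[
\tfrac12\Delta|v|^2\geq|\nabla v|^2-C\rho^{-1}|\nabla u|^2-C\rho^2 .
\]
By \eqref{eq:split}, $|\nabla u|^2\leq4|\nabla v|^2$ wherever $\rho$ is large. Hence there is a constant $r_0$ such that $\Delta|v|^2\geq-C|v|^2$ on $\{|v|\geq r_0\}$.

Choose a smooth convex function $F$ on $[0,\infty)$ with $F=1$ on $[0,r_0^2]$ and $F'=1$ near infinity. Then $\phi=F(|v|^2)$ is comparable to $1+|v|^2$, and $\Delta\phi\geq F'(|v|^2)\Delta|v|^2\geq-C\phi$ on all of $M$. The mean value inequality for subsolutions \cite[Thm.~9.20]{GT} yields $\max\phi\leq C\int_M\phi$.
\end{proof}

\subsection{$L^2$-type gradient estimate}

The errors in Lemma \ref{lem:identities} carry a factor $\rho^{-1}$. To exploit it, we insert a small negative power of $\rho$ in the energy formula.

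\begin{lemma}[Weighted energy]\label{lem:weighted}
There is $p\in(0,1]$, independent of $u$, such that
\[
\int_M\rho^{-p}|\nabla u|^2\leq C\int_M\rho^{2-p}.
\]
\end{lemma}

\begin{proof}
Let $\beta_i=\rho^{-p}\alpha_i$. By \eqref{eq:alpha}, \eqref{eq:R} and $|d\rho|\leq C$,
\[
|d\beta_i-\rho^{-p}\omega_i|\leq Cp\,\rho^{-p},\qquad|\beta_i(R_{jk})|\leq C\rho^{2-p},
\]
with $C$ independent of $p$. Apply \eqref{eq:stokes} to each $\beta_i$, sum cyclically, and use \eqref{eq:energy}. This gives
\[
\int_M\rho^{-p}|\nabla u|^2\leq Cp\int_M\rho^{-p}|\nabla u|^2+C\int_M\rho^{2-p}.
\]
It remains to fix $p\in(0,1]$ with $Cp\leq\frac12$.
\end{proof}

\begin{proposition}[Almost harmonicity]\label{prop:almost}
We have $\eps(v)\leq C(1+\norm{u}_{L^\infty})^{2-p}$.
\end{proposition}

\begin{proof}
This time let $\beta_i=x_i\vartheta$, which is a smooth 1-form on $X$ because the two signs cancel. By \eqref{eq:decay} we have $d\beta_i=dx_i\wedge\vartheta+O(\rho^{-1})$. Using \eqref{eq:projected},
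\[
\sum_{cyc}d\beta_i(\nabla_ju,\nabla_ku)=-\langle\curl v,\eta\rangle+O(\rho^{-1}|\nabla u|^2)=|\curl v|^2+O(\rho^{-1}|\nabla u|^2).
\]
Also $|\beta_i(R_{jk})|\leq C\rho$ by \eqref{eq:R}. So \eqref{eq:stokes} bounds the integral of $|\curl v|^2$, while \eqref{eq:projected} bounds $|\dv v|^2$ pointwise. Together they give
\[
\eps(v)\leq C\int_M\big(\rho^{-1}|\nabla u|^2+\rho\big)\leq C\int_M\rho^{2-p},
\]
where the last step uses Lemma \ref{lem:weighted} and $p\leq1$.
\end{proof}

\subsection{Energy decay on small balls}

\begin{proposition}[Energy decay]\label{prop:decay}
There is $s_0>0$ such that every smooth $\Z_2$-valued 1-form with $|v|\leq1$ and $\eps(v)\leq1$ satisfies
\[
\int_{B_s}|\nabla v|^2\leq C\big(s^{16/15}+\eps(v)\big)
\]
on every geodesic ball $B_s$ of radius $s\leq s_0$.
\end{proposition}

The proof reduces to a Euclidean inequality. In coordinates $y_1,y_2,y_3$, write
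\[
A_{ab}=\partial_av_b,\qquad\N=\tr(A^2)-(\tr A)^2 .
\]
With the Euclidean norm, curl and divergence, we have the pointwise identity
\begin{equation}\label{eq:N}
|A|^2=\N+|\curl v|^2+|\dv v|^2 .
\end{equation}

\begin{lemma}[Great circle inequality]\label{lem:circles}
For a smooth $\Z_2$-valued 1-form, on any Euclidean coordinate ball $B$ of radius $s$,
\[
\int_B\N\leq\frac{15}{16}\,s\int_{\partial B}|A|^2 .
\]
\end{lemma}

\begin{proof}
By scaling, let $B$ be the unit ball. View $A$ as the bilinear form $A(\xi,\xi')=\langle\partial_\xi v,\xi'\rangle$. At $\nu\in S^2$, let $T$ and $b$ be the restrictions of $A$ and $A(\cdot,\nu)$ to the tangent plane. Let $t$ be the trace of $T$, and $T_0$ its trace-free symmetric part. Then $|T_0|^2+|b|^2\leq|A|^2$. We write $\N$ as a divergence in two ways. Both vector fields are even in $v$, so the divergence theorem applies to them.

\emph{First bound.} We have $\N=-2\dv\sum_{cyc}y_i\,\nabla v_j\times\nabla v_k$. The vector field here is the cofactor matrix of $A$ applied to $y$, so its normal component on $S^2$ is $\det T$. Since $\det T\geq\frac14t^2-\frac12|T_0|^2$,
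\begin{equation}\label{eq:first}
\int_B\N\leq\int_{S^2}\Big(|T_0|^2-\tfrac12t^2\Big).
\end{equation}

\emph{Second bound.} We also have $\N=\dv(\partial_vv-v\dv v)$. For a unit vector $\tau$ tangent to $S^2$ at $\nu$, put
\[
f=A(\tau,\tau),\qquad h=A(\tau,\nu),\qquad v_\tau=\langle v,\tau\rangle,\qquad v_\nu=\langle v,\nu\rangle .
\]
In the normal component of $\partial_vv-v\dv v$, the two terms $v_\nu A(\nu,\nu)$ cancel. What remains is the sum of $v_\tau h-v_\nu f$ over an orthonormal basis of the tangent plane, which is twice its mean over $\tau$. Therefore
\begin{equation}\label{eq:mean}
\int_B\N=8\pi\,\mean\,(v_\tau h-v_\nu f),
\end{equation}
where the mean is over all orthonormal pairs $(\nu,\tau)$. The geodesic flow of $S^2$ preserves the measure on these pairs, so we may first average along each great circle.

Fix a great circle and identify its plane with $\C$, so that $\nu=e^{i\theta}$ and $\tau=ie^{i\theta}$. Choose a lift of $v$ along the circle with period $4\pi$, as in Section \ref{sec:smooth}, and let $\zeta(\theta)\in\C$ be its orthogonal projection to the plane. Then
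\[
\zeta=e^{i\theta}(v_\nu+iv_\tau),\qquad\zeta'=e^{i\theta}(h+if),\qquad v_\tau h-v_\nu f=-\operatorname{Im}(\bar\zeta\zeta').
\]
Expand $\zeta$, $h$, $f$ in the functions $e^{im\theta}$ with $m\in\frac12\Z$. We have $im\hat\zeta_m=\hat h_{m-1}+i\hat f_{m-1}$ and $|m|\leq2m^2$. The mean of $v_\tau h-v_\nu f$ along the circle is thus
\[
-\sum_mm|\hat\zeta_m|^2\leq2\sum_{m<0}|\hat h_{m-1}+i\hat f_{m-1}|^2\leq2\sum_{m<0}\Big(3|\hat h_m|^2+\tfrac32|\hat f_m|^2\Big).
\]
Since $h$ and $f$ are real, the negative frequencies carry at most half of their squared norms. So the right side is at most the mean of $3h^2+\frac32f^2$ along the circle.

For fixed $\nu$, the means of $h^2$ and $f^2$ over $\tau$ are $\frac12|b|^2$ and $\frac14(|T_0|^2+t^2)$. Now \eqref{eq:mean} gives
\begin{equation}\label{eq:second}
\int_B\N\leq\int_{S^2}\Big(\tfrac34|T_0|^2+\tfrac34t^2+3|b|^2\Big).
\end{equation}

Adding $\frac34$ of \eqref{eq:first} to $\frac14$ of \eqref{eq:second}, we conclude that
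\[
\int_B\N\leq\int_{S^2}\Big(\tfrac{15}{16}|T_0|^2-\tfrac3{16}t^2+\tfrac34|b|^2\Big)\leq\frac{15}{16}\int_{S^2}|A|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Take $s_0$ below the injectivity radius, and use normal coordinates at the center of the ball. Let $D(s)$ be the Euclidean integral of $|A|^2$ over $B_s$. On $B_s$ the metric is Euclidean up to $O(s^2)$, and the Christoffel symbols are $O(s)$. As $|v|\leq1$, we have $\nabla v=A+O(s)$, and $D(s_0)\leq C$ by \eqref{eq:bochner}. The Euclidean curl and divergence satisfy
\[
|\curl v|\leq C|dv|,\qquad|\dv v|\leq|d^*v|+Cs^2|A|+Cs .
\]
Integrating \eqref{eq:N} and applying Lemma \ref{lem:circles}, we get
\[
D(s)\leq\tfrac{15}{16}sD'(s)+C\big(s^4+\eps(v)\big).
\]
Equivalently, $(s^{-16/15}D)'\geq-Cs^{-31/15}(s^4+\eps(v))$. Integration from $s$ to $s_0$ gives $D(s)\leq C(s^{16/15}+\eps(v))$. The proposition follows, since $\int_{B_s}|\nabla v|^2\leq CD(s)+Cs^5$.
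\end{proof}

\section{Convergence to a $\Z_2$-harmonic 1-form}\label{sec:convergence}

We now prove Theorem \ref{thm:main}. The forms $v_k$ are smooth, and by Propositions \ref{prop:sup} and \ref{prop:almost},
\begin{equation}\label{eq:input}
|v_k|\leq1,\qquad\liminf_k\int_M|v_k|^2>0,\qquad\eps(v_k)\to0 .
\end{equation}
Nothing else about Fueter sections will be used. By \eqref{eq:bochner}, $\nabla v_k$ is bounded in $L^2$. We pass to subsequences without changing notation.

\subsection{The weak limit}

The smooth tensors $Q_k=v_k\otimes v_k$ satisfy $|Q_k|\leq1$ and $|\nabla Q_k|\leq2|\nabla v_k|$. By Rellich's theorem we may assume that $Q_k\to Q$ weakly in $W^{1,2}$ and almost everywhere. We will use the elementary inequality
\begin{equation}\label{eq:root}
|a-b|^2\leq|a-b|\,|a+b|\leq\sqrt2\,|a\otimes a-b\otimes b|\qquad\text{for }\langle a,b\rangle\geq0 .
\end{equation}

\begin{lemma}
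We have $Q=\V\otimes\V$ for a non-zero H\"older continuous section $\V$ of $T^*M/\Z_2$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:decay} and lower semicontinuity give $\int_{B_s}|\nabla Q|^2\leq Cs^{16/15}$ on all small balls. By Morrey's lemma \cite[Thm.~7.19]{GT}, $Q$ is H\"older continuous with exponent $1/30$. Tensors of the form $a\otimes a$ make up a closed set, so $Q=\V\otimes\V$ everywhere for a unique section $\V$ of $T^*M/\Z_2$. By \eqref{eq:root}, $\V$ is H\"older continuous with exponent $1/60$. It is non-zero because $\int_M|\V|^2=\lim\int_M|v_k|^2>0$.
\end{proof}

Choose a measurable 1-form $w$ with $\V=\pm w$. Then choose measurable representatives $(w_k,A_k)$ of the pairs $\pm(v_k,\nabla v_k)$ such that $\langle w_k,w\rangle\geq0$. By \eqref{eq:root}, $w_k\to w$ boundedly almost everywhere. We may also assume that $A_k\rightharpoonup A$ weakly in $L^2$.

\begin{proposition}\label{prop:harmonic}
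The limit $\V$ is a $\Z_2$-harmonic 1-form, and $(w,A)=\pm(\V,\nabla\V)$ almost everywhere on $M\setminus Z$.
\end{proposition}

\begin{proof}
For a vector field $\xi$ we have $\nabla_\xi Q_k=A_k(\xi)\otimes w_k+w_k\otimes A_k(\xi)$. Taking weak limits,
\[
\nabla_\xi Q=A(\xi)\otimes w+w\otimes A(\xi).
\]
Near a point outside $Z$, pick an orthonormal frame in which $Q_{11}>0$. The 1-form $\tilde w$ with components $Q_{1a}/\sqrt{Q_{11}}$ is a continuous local lift of $\V$ of class $W^{1,2}$. The product rule gives
\[
\nabla_\xi Q=\nabla_\xi\tilde w\otimes\tilde w+\tilde w\otimes\nabla_\xi\tilde w .
\]
The map $a\mapsto a\otimes w+w\otimes a$ is injective where $w\neq0$. Comparing the two formulas shows that $(w,A)=\pm(\tilde w,\nabla\tilde w)$ almost everywhere.

Since $\eps(v_k)\to0$, the trace and the antisymmetric part of $A_k$ tend to zero in $L^2$. So $A$ is symmetric and trace-free, that is, $d\tilde w=0$ and $d^*\tilde w=0$. By elliptic regularity $\tilde w$ is smooth. Finally, $\int_{M\setminus Z}|\nabla\V|^2\leq\int_M|A|^2<\infty$.
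\end{proof}

\subsection{Strong convergence}

\begin{proposition}[No loss of energy]
We have $A=0$ almost everywhere on $Z$, and $A_k\to A$ strongly in $L^2(M)$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Because $\V$ is continuous, $\V_\delta=\chi(|\V|/\delta)\V$ has compact support in $M\setminus Z$, and so it is smooth in the sense of Section \ref{sec:smooth}. On $M\setminus Z$,
\[
|\nabla\V_\delta-\nabla\V|\leq C|\nabla\V|\,\mathbf 1_{\{0<|\V|\leq2\delta\}},
\]
which tends to zero in $L^2$ as $\delta\to0$, by dominated convergence. In particular $\eps(\V_\delta)\to0$. Applying \eqref{eq:bochner} to $v_k$ and then to $\V_\delta$, we find
\[
\lim_k\int_M|A_k|^2=-\int_M\Ric(\V,\V)=\int_{M\setminus Z}|\nabla\V|^2=\int_{M\setminus Z}|A|^2 .
\]
By weak convergence, the left side is at least $\int_M|A|^2$. Hence $A$ vanishes almost everywhere on $Z$, and $\norm{A_k}_{L^2}\to\norm{A}_{L^2}$. Weak convergence together with convergence of norms is strong convergence.
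\end{proof}

Thus $(w_k,A_k)\to(w,A)$ in $L^2(M)$, and $(w,A)=\pm(\V,\nabla\V)$ almost everywhere on $M$. This is \eqref{eq:convergence}, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Integrating \eqref{eq:split}, and using Lemma \ref{lem:weighted} and Proposition \ref{prop:almost}, we also recover the energy identity of \cite{EL}: along the subsequence, $\norm{u_k}_{L^\infty}^{-2}\int_M|\nabla u_k|^2\to\int_{M\setminus Z}|\nabla\V|^2$.
\end{remark}

\section{Open questions}\label{sec:questions}

\begin{question}
What is the best constant in Lemma \ref{lem:circles}?
\end{question}

Any constant below $1$ is enough for Theorem \ref{thm:main}, and we have not tried to optimize it. The harmonic form $\operatorname{Re}(z^{1/2}dz)$ on $\C\times\R$ gives the ratio $1/2$.

\begin{question}
Does the argument extend to monopoles of higher charge, the problem posed in \cite{EL}?
\end{question}

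The proof of Lemma \ref{lem:weighted} uses only that $SO(3)$ rotates the K\"ahler forms, that $|d\rho|\leq C$, and that the generating vector fields are $O(\rho)$. The other estimates use the Gibbons-Hawking form of the end, or the fact that there are only two sheets.

\begin{thebibliography}{99}

\bibitem{AH} M.~Atiyah and N.~Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{DLS} C.~De Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011), no.~991.

\bibitem{DonSeg} S.~Donaldson and E.~Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. 16 (2011), 1--41.

\bibitem{Esf} S.~Habibi Esfahani, \emph{Towards a monopole Fueter Floer homology I: a compactness theorem}, arXiv:2305.09456.

\bibitem{EL} S.~Habibi Esfahani and Y.~Li, \emph{Fueter sections and $\Z_2$-harmonic 1-forms}, arXiv:2410.06367.

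\bibitem{GM} G.~W.~Gibbons and N.~S.~Manton, \emph{Classical and quantum dynamics of BPS monopoles}, Nuclear Phys. B 274 (1986), 183--224.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HWZ} S.~He, R.~Wentworth and B.~Zhang, \emph{$\Z/2$ harmonic 1-forms, $\R$-trees, and the Morgan-Shalen compactification}, preprint, 2024.

\bibitem{HNS} S.~Hohloch, G.~Noetzel and D.~Salamon, \emph{Hypercontact structures and Floer homology}, Geom. Topol. 13 (2009), 2543--2617.

\bibitem{LPZ} Y.~Li, D.~Parise and Y.~Zhang, \emph{On the regularity of branching loci for $\Z_2$-harmonic spinors}, arXiv:2611.21174.

\bibitem{PS} L.~C.~Piccinini and S.~Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa 26 (1972), 391--402.

\bibitem{SS} B.~J.~Schroers and M.~A.~Singer, \emph{$D_k$ gravitational instantons as superpositions of Atiyah-Hitchin and Taub-NUT geometries}, Q. J. Math. 72 (2021), 277--337.

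\bibitem{Tau99} C.~H.~Taubes, \emph{Nonlinear generalizations of a 3-manifold's Dirac operator}, in Trends in mathematical physics, AMS/IP Stud. Adv. Math. 13 (1999), 475--486.

\bibitem{Wal} T.~Walpuski, \emph{A compactness theorem for Fueter sections}, Comment. Math. Helv. 92 (2017), 751--776.

\bibitem{Zha} B.~Zhang, \emph{Rectifiability and Minkowski bounds for the zero loci of $\Z/2$ harmonic spinors in dimension 4}, Comm. Anal. Geom. 30 (2022), 1633--1681.

\end{thebibliography}

\end{document}
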